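\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\coker}{coker}

\title{Chunk Reduction as a Quotient:\\ A Short Proof of Correctness and Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chunk algorithm of Fugacci and Kerber (SoCG 2019) turns a multi-filtered chain complex into a homotopy-equivalent one that is, in every dimension and at every value, as small as any complex quasi-isomorphic to the input. We give a short proof of this theorem that needs only the definition of homology and elementary linear algebra. The main observation is that the output is the quotient of the input by the subcomplex generated by the local negative generators. The proof applies unchanged to any field and any poset of parameters, and it also shows that the output is unique up to isomorphism.
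\end{abstract}

\section{Introduction}

Data filtered by several parameters at once are the subject of \emph{multi-parameter persistent homology}~\cite{CZ}. Its invariants are expensive to compute, so it pays to shrink a complex before working with it. Building on the one-parameter method of~\cite{BKR}, Fugacci and Kerber~\cite{FK} introduced the \emph{chunk algorithm} for this purpose. Their main result says that the algorithm preserves the filtered homotopy type, that the size of its output at each value is given by a homological formula, and that no quasi-isomorphic complex is smaller.

\subparagraph{Contribution.}
We reprove all three assertions (Theorems~\ref{thm:correct}, \ref{thm:count} and~\ref{thm:optimal}). For correctness, we do not follow the complex through the run of the algorithm. We note that every step changes a column by an element of one fixed subcomplex $A$ of the input $C$. The output is therefore $C/A$, and a single basis of $C$ provides the homotopy. For optimality, we use only that the boundary map of the output strictly lowers values. The size formula then reduces to rank--nullity, and the lower bound follows by running the algorithm on the competing complex as well. The works cited below are cited for credit; no proof depends on them.

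\subparagraph{Comparison with related work.}
The correctness proof in~\cite{FK} verifies two elementary operations by case computations, assembles a modified algorithm from them, and compares it with the actual one. The optimality proof there uses the full persistence reduction, a Mayer--Vietoris sequence for two parameters, and the five lemma. None of these steps occurs here. The journal version~\cite{FKR} presents the same results for complexes of free persistence modules.

The shortest other route to optimality that we know comes from the theory of minimal complexes, in which chunk reduction splits off trivial summands~\cite{BLL}. One first lifts a quasi-isomorphism between bounded complexes of projectives to a homotopy equivalence~\cite[\S10.4]{Weibel}, and then shows that homotopy-equivalent minimal complexes are isomorphic~\cite[Proposition~4.27]{HMS}. The statement of our Lemma~\ref{lem:rigid} is thus known. We replace both steps by one direct induction, of a kind familiar from graded algebra, which needs no projectivity, mapping cone or exact sequence. On either route, one must also show that the algorithm returns a minimal complex equivalent to its input.

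In Conley theory, minimal filtered complexes are called Conley complexes~\cite{HMS}, and closely related matrix reductions compute them~\cite{DLMS,DHL,TYP}. Nearest to our treatment is that of Torras-Casas, Yim and Pennig~\cite{TYP}. They use clearing to split the relative complex at each value, and combine the splittings through the homological perturbation lemma. Our basis contains the whole boundary of each negative generator instead of its local part, so nothing is left to perturb.

Two devices are borrowed from algebraic Morse theory. Exchanging a matched generator for the boundary of its partner is the idea of Kozlov's proof~\cite{Kozlov}, and the projection $\id-\partial h-h\partial$ is used by Sk\"oldberg~\cite{Skoldberg}. What we add is that, for the chunk algorithm, all exchanges can be made at once, and that the resulting quotient is exactly the matrix returned.

\section{Background}

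\subparagraph{Homology.}
Chain complexes $C=\bigoplus_k C_k$ are finite-dimensional over a field $\F$. Each $C_k$ comes with a basis, whose members are the \emph{$k$-generators}. We write $\partial$ for the boundary map, $Z_k(C)$ for the $k$-cycles, $B_k(C)$ for the $k$-boundaries, and $H_k(C)=Z_k(C)/B_k(C)$.

\subparagraph{Multi-parameter persistent homology.}
Fix a poset $P$; the bifiltered case of~\cite{FK} is $P=\R^2$. A complex $C$ is \emph{filtered} if each generator $c$ has a \emph{value} $v(c)\in P$ and $\partial c$ involves only generators of value at most $v(c)$. The generators of value $\le p$ span a subcomplex $C^p$, and those of value $<p$ span the subcomplex $C^{<p}=\sum_{q<p}C^q$. We call $C$ \emph{minimal} if
\[
\partial(C^p)\subseteq C^{<p}\qquad\text{for all }p\in P.
\]

A linear map $f\colon C\to D$ is \emph{filtered} if $f(C^p)\subseteq D^p$ for all $p$. It then restricts to maps $f^p\colon C^p\to D^p$ and $f^{<p}\colon C^{<p}\to D^{<p}$. Conversely, a family of chain maps $f^p$ commuting with the inclusions, as used in~\cite{FK}, arises from the filtered chain map given on generators by $f(c)=f^{v(c)}(c)$.

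A \emph{quasi-isomorphism} is a filtered chain map $f$ such that every $f^p$ induces an isomorphism in homology. Two filtered complexes are \emph{quasi-isomorphic} if they are joined by a finite sequence of quasi-isomorphisms, each in either direction. This includes the single map $C\to D$ required in~\cite{FK}. They are \emph{homotopy-equivalent} if there are filtered chain maps in both directions whose composites are homotopic to the identities through filtered homotopies.

\subparagraph{Representation of filtered chain complexes.}
The generators are totally ordered so that $c$ precedes $c'$ whenever $v(c)<v(c')$. For each generator $c$, the algorithm stores a chain $R(c)\in C^{v(c)}$, its \emph{column}, initially equal to $\partial c$. The symbol $\partial$ always denotes the boundary map of the input; only the columns change. If $R(c)\notin C^{<v(c)}$, then the last generator occurring in $R(c)$ has value $v(c)$, and it is called the \emph{local pivot} of the column. Otherwise there is no local pivot.

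\section{Algorithm}\label{sec:alg}

We recall the three phases from~\cite{FK}. Every generator receives exactly one of the labels \emph{global}, \emph{positive} and \emph{negative}. Positive and negative generators are called \emph{local}.

\subparagraph{Phase I: Local reduction.}
Visit the generators by decreasing dimension, and in their given order within a dimension. Skip those that already carry a label. At a generator $c$, while $R(c)$ shares its local pivot with the column $R(n)$ of an earlier negative generator $n$, cancel that pivot by adding a multiple of $R(n)$ to $R(c)$.\footnote{Positive columns count as cleared, as in~\cite{BKR}. Appendix~\ref{app} comments on this convention.} If no local pivot remains, label $c$ global. If a local pivot $c'$ remains, label $c$ negative and $c'$ positive, and call $(c',c)$ a \emph{local pair}.

\subparagraph{Phase II: Compression.}
For each global generator $g$, repeat the following while $R(g)$ contains a local generator, and let $c$ be the last one it contains. If $c$ is negative, delete its term from $R(g)$. If $c$ is positive, with local pair $(c,n)$, cancel it by adding a multiple of $R(n)$ to $R(g)$.

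\subparagraph{Phase III: Removal of local pairs.}
Return the span $\bar C$ of the global generators, with their values and with the map $\bar\partial g:=R(g)$.

\medskip
The loops in Phases I and II terminate because the generator to be cancelled moves strictly earlier at each step.

\section{Correctness}

From now on, $g$ stands for a global generator and $n$ for a negative one. Phase I adds only negative columns, and only to columns of the same value, and a negative column never changes once labeled. By induction along Phase I,
\begin{equation}\label{eq:span}
R(n)\in\operatorname{span}\{\partial n' : n'\text{ negative},\ v(n')=v(n)\}.
\end{equation}
The proof rests on the following basis, which we verify at the end of the section.

\begin{lemma}\label{lem:basis}
The chains $g$, $n$ and $\partial n$, over all global $g$ and negative $n$, form a basis of $C$. Those with $v(g)\le p$ and $v(n)\le p$ form a basis of $C^p$.
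\end{lemma}

\begin{theorem}\label{thm:correct}
The output $\bar C$ is a minimal filtered chain complex, and it is homotopy-equivalent to $C$.
\end{theorem}

\begin{proof}
Let $A$ be the subcomplex spanned by all $n$ and $\partial n$. By Lemma~\ref{lem:basis}, $C=\bar C\oplus A$ as vector spaces, and
\[
\pi(g)=g,\quad \pi(n)=\pi(\partial n)=0,
\qquad\qquad
h(\partial n)=n,\quad h(g)=h(n)=0
\]
define filtered linear maps $\pi\colon C\to\bar C$ and $h\colon C\to C$.

Every step that changes a global column $R(g)$ adds to it a multiple of some $n$ or of some $R(n)$. By~\eqref{eq:span}, these lie in $A$, so $\pi R(g)$ never changes. The column starts as $\partial g$ and ends as $\bar\partial g\in\bar C$. Therefore
\[
\bar\partial g=\pi\partial g.
\]
In other words, $(\bar C,\bar\partial)$ is the quotient complex $C/A$, and $\pi$ is the quotient chain map. At the end of Phase I we have $R(g)\in C^{<v(g)}$, so $\bar\partial g=\pi R(g)\in\bar C^{<v(g)}$. Hence $\bar C$ is filtered and minimal.

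The filtered chain map $\id-\partial h-h\partial$ sends each $n$ to $n-0-n=0$, and hence each $\partial n$ to $0$. It thus descends to a chain map $s\colon\bar C=C/A\to C$ with
\[
s\pi=\id-\partial h-h\partial .
\]
The map $s$ is filtered, being the restriction of the right-hand side to $\bar C$. Since $\partial h$ and $h\partial$ take values in $A$, we also have $\pi s=\id$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
Start from the generators of $C^p$, which include both or neither of the members of any local pair. For each pair $(c,n)$ among them, replace $c$ by $R(n)\in C^p$. As $R(n)$ is a nonzero multiple of $c$ plus earlier generators, this change is triangular. So the chains $g$, $n$, $R(n)$ with $v(g),v(n)\le p$ form a basis of $C^p$. By~\eqref{eq:span}, the corresponding chains $g$, $n$, $\partial n$ also span $C^p$, and there are equally many of them. The same argument without the bound $p$ applies to $C$.
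\end{proof}

\section{Optimality}

For a filtered complex $D$, let $\eta^p_k\colon H_k(D^{<p})\to H_k(D^p)$ be induced by the inclusion. Following~\cite{FK}, put
\[
\delta^p_k(D)=\dim\ker\eta^p_{k-1}+\dim\coker\eta^p_k,
\qquad
\gamma^p_k(D)=\dim D^p_k-\dim D^{<p}_k .
\]
Thus $\gamma^p_k(D)$ counts the $k$-generators of value exactly $p$.

\begin{theorem}\label{thm:count}
For all $p$ and $k$, we have $\gamma^p_k(\bar C)=\delta^p_k(C)$.
\end{theorem}

\begin{proof}
Since $\pi$, $s$ and $h$ are filtered, both $\pi^p$ and $\pi^{<p}$ induce isomorphisms in homology. These commute with $\eta^p_k$, so $\delta^p_k(C)=\delta^p_k(\bar C)$. By minimality, every boundary of $\bar C^p$ is a cycle of $\bar C^{<p}$. For the complex $\bar C$ this gives
\[
\ker\eta^p_{k-1}=B_{k-1}(\bar C^p)/B_{k-1}(\bar C^{<p}),
\qquad
\coker\eta^p_k\cong Z_k(\bar C^p)/Z_k(\bar C^{<p}).
\]
By rank--nullity, the two dimensions add up to $\dim\bar C^p_k-\dim\bar C^{<p}_k$.
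\end{proof}

The lower bound needs one more fact, whose proof we again postpone to the end of the section.

\begin{lemma}\label{lem:rigid}
A quasi-isomorphism $f\colon M\to L$ between minimal filtered complexes is bijective and has a filtered inverse.
\end{lemma}

\begin{theorem}\label{thm:optimal}
If $D$ is quasi-isomorphic to $C$, then the outputs $\bar C$ and $\bar D$ are isomorphic filtered complexes, and
\[
\delta^p_k(C)=\gamma^p_k(\bar C)\le\gamma^p_k(D)\qquad\text{for all $p$ and $k$.}
\]
\end{theorem}

\begin{proof}
A quasi-isomorphism $f\colon C\to D$ yields, by Theorem~\ref{thm:correct} for $C$ and for $D$, a quasi-isomorphism of minimal complexes
\[
\bar C\xrightarrow{\ s\ }C\xrightarrow{\ f\ }D\xrightarrow{\ \pi\ }\bar D.
\]
By Lemma~\ref{lem:rigid}, $\bar C\cong\bar D$. For a sequence of quasi-isomorphisms, apply this to each one. The generators of $\bar D$ are among those of $D$, so $\gamma^p_k(\bar C)=\gamma^p_k(\bar D)\le\gamma^p_k(D)$. Theorem~\ref{thm:count} supplies the remaining equality.
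\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Group the generators by value. The matrix of $f$ is then block triangular, and its diagonal block at $p$ represents the induced map $M^p/M^{<p}\to L^p/L^{<p}$. If all diagonal blocks are invertible, then so are $f$ and all $f^p$, which proves the lemma.

We use induction over the finitely many values that occur. Suppose the blocks at all $q<p$ are invertible, so that $f^{<p}$ is bijective. The block at $p$ is then invertible provided $f^p$ is bijective, which we now check.

\emph{Injectivity.} Let $x\in M^p$ satisfy $fx=0$. Then $\partial x\in M^{<p}$ and $f\partial x=0$, so $\partial x=0$. Since $f^p$ is injective in homology, the cycle $x$ is a boundary in $M^p$. By minimality $x\in M^{<p}$, and so $x=0$.

\emph{Surjectivity.} The image $f(M^p)$ contains $L^{<p}$, hence all boundaries of $L^p$. Since $f^p$ is surjective in homology, it therefore contains all cycles of $L^p$. Given $y\in L^p$, write $\partial y=fz$ with $z\in M^p$. Then $f\partial z=0$, so $z$ is a cycle by injectivity. Its image is a boundary in $L^p$, so $z=\partial x$ for some $x\in M^p$. Now $y-fx$ is a cycle of $L^p$, and thus $y\in f(M^p)$.
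\end{proof}

\section{Conclusion}

The chunk algorithm computes the quotient of its input by a contractible subcomplex, and this quotient is minimal. These two facts account for its correctness and its optimality, for any number of parameters. Taking $D=C$ in Theorem~\ref{thm:optimal} shows in addition that the order of the generators affects the output only up to isomorphism. The algorithm itself is unchanged, and we have not revisited the complexity analysis or the experiments of~\cite{FK}.

\appendix
\section{The convention from Section~\ref{sec:alg}}\label{app}

This appendix only compares two wordings of the algorithm; the proofs above do not use it. The description of Phase I in~\cite{FK} does not explicitly forbid adding a positive column. A column addition can be read in two ways, and our convention loses nothing under either.

\subparagraph{Additions without row operations.}
Here the convention is necessary. Take $P=\R$ and the following generators, in this order.
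\[
\begin{array}{l|cccccccc}
\text{generator} & w & u & a & n & b & g & t & x\\ \hline
\text{dimension} & 0 & 1 & 0 & 1 & 1 & 1 & 2 & 2\\
\text{value} & 0 & 1 & 2 & 2 & 2 & 2 & 2 & 3\\
\text{boundary} & 0 & w & 0 & a & a+w & a & b-n-u & g-n
\end{array}
\]
The local pairs are $(b,t)$ and $(a,n)$. Reducing $R(g)$ with the positive column $R(b)$ would give $\bar\partial g=-w$ and $\bar\partial x=g$, so the output would not be a chain complex.

\subparagraph{Additions with row operations.}
The correctness proof in~\cite{FK} treats an addition as the change of basis $c\mapsto c+\lambda c'$, which also subtracts $\lambda$ times row $c$ from row $c'$. Under this reading positive columns may be used, and our theorems still apply. In Phase I, $c'$ precedes $c$ and has the same value, so the row operation neither creates, removes nor moves a local pivot. The phase thus ends with the boundary matrix of a filtered complex $C'\cong C$, on which our Phase I makes no additions and assigns the same labels. The row operations of Phase II affect only negative rows, which are discarded. The result is therefore the output of Section~\ref{sec:alg} on the input $C'$.

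\end{document}
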